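# Spanning trees in random graphs via the lightest copy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montgomery proved that a given tree with $n$ vertices and maximum degree $\Delta$ is almost surely contained in $G(n,\Delta\log^5 n/n)$. We give a self-contained proof in under a page. We put random weights on the edges of $K_n$, take the lightest copy of the tree, and do one double count. The proof uses no absorption, no sprinkling, no induction and no general threshold theorem. With a few more lines it also gives Kahn's conjecture on spanning trees and the Park–Pham theorem.

## 1. Introduction

Logarithms are natural unless a base is shown. We prove the following.

**Theorem 1.** *Let $T$ be a tree with $n\ge2$ vertices and maximum degree at most $\Delta$, and let $0<p\le1$. Then*
$$
\mathbb P\big(G(n,p)\text{ contains no copy of }T\big)\le \frac{400\,\Delta\log n}{np}.
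$$

For $p=\Delta\log^5 n/n$ the bound is $400/\log^4 n$, uniformly in $T$ and $\Delta$. (If this $p$ exceeds $1$, the graph is complete and there is nothing to prove.) So Theorem 1 contains Montgomery's theorem [7, Theorem 1.1] at full strength, with $\Delta$ an arbitrary function of $n$.

### Previous results and proofs

Krivelevich [6] showed that $np\ge\max\{(40/\varepsilon)\Delta\log n,\,n^\varepsilon\}$ suffices. Montgomery [7] reached $np=\Delta\log^5 n$ using expansion, absorbers, and a division into trees with many leaves and trees with many bare paths.

For fixed $\Delta$, Montgomery [8] later proved Kahn's conjecture that $np=C(\Delta)\log n$ suffices, even for all such trees simultaneously. Cohen Antonir, Lichev and Zhukovskii [4] showed, still for fixed $\Delta$, that the constant can be taken to be absolute.

The simplest previous route to Montgomery's theorem goes through general threshold theorems. One checks that a random copy of $T$ is *spread*, which is inequality (2) below. One then applies the theorem of Frankston, Kahn, Narayanan and Park [5], which builds on Alweiss, Lovett, Wu and Zhang [1], or the theorem of Park and Pham [12]. This shows that $np=C\Delta\log n$ suffices for all $\Delta$. Bell [2] gives the optimal error probability in the general theorem.

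Short proofs of these general theorems were given by Rao [13], by Mossel, Niles-Weed, Sun and Zadik [9], by Tran and Vu [15], and by Park and Vondrák [11]. See [3, §3.1] for a recent account. All of them are iterative. The random graph is exposed in about $\log n$ rounds. Each round replaces the current family of sets by a family of smaller "fragments", apart from some exceptions. The exceptions are estimated conditionally on the earlier rounds, and the losses are carried through the recursion.

### What is new

The statements in this paper follow from the work just cited. The contribution is a proof without the iteration, which to my knowledge is new.

The recursively defined families of fragments are replaced by one object, the minimum-weight copy of $T$ when the weights are random powers of $3$. Suppose that every copy has a very heavy edge. Choose any copy $A$, cap the weights on $A$ at $3^t$, and let $t$ grow. At some step the minimum weight more than doubles, and at that step the capped edges carry most of the weight of the lightest copy. They can therefore be identified cheaply, and a single count finishes the proof. The factor $\log n$ comes only from solving $3^k\ge2^kn$.

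Several ingredients have precedents.

- Bounding the failure probability by encoding a pair consisting of a random set and a member of the family comes from [1, 5].
- Locating the altered set inside one canonical member, at a cost exponential in the size of that set, is the counting device of [12]; see also [13].
- Lowering weights on a minimum-weight set without changing the minimiser is the key step in Ta-Shma's proof of the isolation lemma [14].
- One random colouring, with elements moved to earlier colours, is used in [10] to prove a selector-process estimate. That argument tracks constraints at all scales at once.
- Inequality (2) is the standard spread estimate for trees; compare [5, §7].

None of these results is assumed below.

## 2. Proof of Theorem 1

A *copy* is the edge set of a subgraph of $K_n$ isomorphic to $T$. Put
$$
k=\lceil\log_{3/2}n\rceil\le4\log n,\qquad K=\lceil k/p\rceil\le 2k/p .
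$$

A *labelling* is a map $x:E(K_n)\to\{0,1,\dots,K-1\}$. Call $x$ *bad* if every copy has an edge with label at least $k$. In a uniformly random labelling, the edges with label less than $k$ form $G(n,k/K)$, and $k/K\le p$. So it suffices to bound the proportion $\beta$ of labellings that are bad.

Give an edge with label $j$ the *weight* $3^j$. Let $L(x)$ be the copy of least total weight, with ties broken by a fixed ordering of the copies. Call a set $F\subseteq L(x)$ *dominant for $x$* if its edges all have the same label and together carry more than half of the weight of $L(x)$.

**Lemma.** *Let $x$ be bad and let $A$ be any copy. Then some set $F\subseteq A$ is dominant for a labelling $y$ that agrees with $x$ outside $F$.*

*Proof.* For $0\le t\le k$, obtain $x_t$ from $x$ by lowering to $t$ every label on $A$ that exceeds $t$. Let $w_t$ be the least weight of a copy under $x_t$. The copy $A$ shows that $w_0<n$. Since $x$ is bad, so is $x_k$, and hence $w_k\ge3^k\ge2^kn$. Therefore
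$$
w_{t+1}>2w_t \tag{1}
$$
for some $t<k$. Fix such a $t$. Let $H=L(x_t)$, and let $F=\{e\in H\cap A:x(e)>t\}$ be the set of edges of $H$ whose labels were lowered.

Passing from $x_t$ to $x_{t+1}$ triples the weight of each edge of $F$ and changes no other edge of $H$. So
$$
2w_t<w_{t+1}\le w_t+2\cdot3^t|F| .
$$
Thus $3^t|F|>w_t/2$, which says that $F$ is dominant for $x_t$.

Now obtain $y$ from $x_t$ by restoring the original labels outside $F$. This changes no label on $H$ and makes no copy lighter. Hence $L(y)=H$, and $F$ is dominant for $y$. $\square$

**The count.** By the lemma, every pair $(x,A)$ consisting of a bad labelling and a copy can be produced as follows. Choose a labelling $y$ and an integer $m\ge1$, and then make three choices.

**(a)** *Choose a set $F$ of $m$ edges that is dominant for $y$.* Fewer than $2m$ edges of $L(y)$ can be at least as heavy as the edges of such a set. So if we list $L(y)$ in order of decreasing weight, $F$ lies among the first $2m$ edges. There are at most $4^m$ choices.

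**(b)** *Choose the labels of $x$ on $F$.* There are $K^m$ choices, and they determine $x$.

**(c)** *Choose a copy $A\supseteq F$.* We claim that
$$
\text{the proportion of copies that contain }F\text{ is at most }(6\Delta/n)^m. \tag{2}
$$
To see this, generate a uniformly random copy by pulling back $T$ along a uniformly random bijection $\varphi:V(K_n)\to V(T)$. The edges of $F$ form a forest with $c\le n/2$ components, ignoring isolated vertices. Root each component, and put $r=n-c\ge n/2$. Reveal $\varphi$ on the $c$ roots, and then on the other $m$ vertices of the forest, each after its parent. For the copy to contain $F$, each of these $m$ vertices must be sent to one of the at most $\Delta$ neighbours of its parent's image. This has probability at most
$$
\frac{\Delta^m}{r(r-1)\cdots(r-m+1)}=\frac{\Delta^m}{m!\binom rm}\le\frac{\Delta^m}{(m/3)^m(r/m)^m}\le\Big(\frac{6\Delta}{n}\Big)^m .
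$$

Multiply the three bounds and sum over $y$ and $m$. Dividing by the number of labellings and by the number of copies gives
$$
\beta\le\sum_{m\ge1}\theta^m,\qquad\text{where }\ \theta=\frac{24K\Delta}{n}\le\frac{192\,\Delta\log n}{np}.
$$
If $\theta\le1/2$ this gives $\beta\le2\theta$, and otherwise $\beta\le2\theta$ is trivial. Theorem 1 follows. $\blacksquare$

## 3. Two by-products

This section is not needed for Montgomery's theorem.

### Kahn's conjecture

Theorem 1 shows that $np/(\Delta\log n)\to\infty$ suffices. If we use every $t$ satisfying (1), a large constant suffices.

**Theorem 2** (see [5, 8]). *Let $T$ be as in Theorem 1. If $800\Delta\log n/n\le p\le1$, then $G(n,p)$ contains a copy of $T$ with probability at least $1-1/\log n$.*

*Proof.* Put $h=\lceil\log_{3/2}n\rceil$, and repeat Section 2 with $k=2h$ and $K=\lceil k/p\rceil$. Now $\theta=24K\Delta/n\le384\Delta\log n/(np)\le1/2$.

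Fix a bad $x$ and a copy $A$. Suppose that exactly $g$ values $t\in\{0,\dots,k-1\}$ satisfy (1). Since $w_{t+1}\le3w_t$ for every $t$,
$$
3^k\le w_k<3^g\,2^{k-g}\,n .
$$
Hence $(3/2)^{k-g}<n$, and so $g>h$.

For each of these $g$ values, the proof of the lemma gives a pair $(y,F)$. This pair determines $t$, as the common label of $F$ under $y$. So choices (a)–(c) bound the number of triples $(x,A,t)$ with $x$ bad and $t$ satisfying (1). It follows that $h\beta\le\sum_{m\ge1}\theta^m\le1$, and $h\ge\log n$. $\square$

The order $\Delta\log n/n$ is best possible for bounded $\Delta$, because of isolated vertices. It is also best possible for $n^{\varepsilon}\le\Delta\le n/\log n$, by [6].

### The Park–Pham theorem

The lemma and choices (a) and (b) use only one property of copies: each has fewer than $n$ elements. They therefore also prove the Kahn–Kalai conjecture.

Say that a family $\mathcal G$ *covers* a family $\mathcal H$ if every member of $\mathcal H$ contains a member of $\mathcal G$. Write $X_p$ for the random subset of $X$ that contains each element independently with probability $p$.

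**Theorem 3** (Park and Pham [12]). *Let $n\ge2$ and $q>0$. Let $\mathcal H$ be a family of subsets of a finite set $X$, each with fewer than $n$ elements. Suppose that $\sum_{F\in\mathcal G}q^{|F|}\ge1/2$ for every $\mathcal G$ that covers $\mathcal H$. Then, for $0<p\le1$,*
$$
\mathbb P\big(X_p\text{ contains no member of }\mathcal H\big)\le\frac{128\,q\log n}{p}.
$$

*Proof.* The hypothesis forces $\mathcal H\neq\emptyset$, and we may assume $\emptyset\notin\mathcal H$. Take $k$ and $K$ as in Section 2, label the elements of $X$, and read "copy" as "member of $\mathcal H$".

Let $\mathcal G(x)$ consist of the sets $F$ that are dominant for some labelling agreeing with $x$ outside $F$. By the lemma, $\mathcal G(x)$ covers $\mathcal H$ whenever $x$ is bad. By (a) and (b), the average over all $x$ of the number of $m$-element sets in $\mathcal G(x)$ is at most $(4K)^m$. Hence
$$
\frac\beta2\le\mathbb E_x\sum_{F\in\mathcal G(x)}q^{|F|}\le\sum_{m\ge1}(4Kq)^m .
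$$
If $4Kq\le1/2$ this gives $\beta\le16Kq$, and otherwise that bound is trivial. Finally, $K\le8\log n/p$. $\square$
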